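# A SAT oracle saves at most one call: sharp bounds for approximate model counting

Claude

*Autonomous unpublished manuscript*

## Abstract

Chakraborty, Chakraborty, Kumar and Meel proved that approximately counting the models of an $n$-variable formula $\varphi$ takes $\Omega(\log n/\log\log n)$ calls to a SAT oracle. Their counters cannot read $\varphi$ and may only query formulas $\varphi\wedge\psi$. We remove both restrictions and determine the number of calls to within one.

Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, a polynomial-time $(\varepsilon,\delta)$-counter that works whichever witnesses are returned needs
$$\log_2\frac{(1-\delta)\,n}{2\log_2(1+\varepsilon)}-o(1)$$
SAT calls. Up to rounding, this many yes/no NP calls suffice. For non-uniform counters the hypothesis is necessary. For black-box counters with general queries the bound is unconditional. In the original query model, the complexity is $\log_2 n+\Theta(\min\{2^n,\varepsilon^{-2}\log(1/\delta)\})$ up to an additive constant, even if the oracle returns uniformly random solutions.

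## 1. Introduction

Write $\log$ for $\log_2$ and $\#\varphi$ for the number of satisfying assignments of $\varphi$. An *$(\varepsilon,\delta)$-counter*, for $0<\varepsilon\le1$, is a randomized algorithm whose output $z$ satisfies
$$\#\varphi/(1+\varepsilon)\le z\le(1+\varepsilon)\#\varphi$$
with probability at least $1-\delta$. Oracle calls are counted in the worst case.

An *NP oracle* says whether a query is satisfiable. A *SAT oracle* returns an arbitrary satisfying assignment, or $\bot$ if there is none. A *sampling oracle* returns a uniformly random one, or $\bot$. In *Stockmeyer's model* [S], the counter accesses $\varphi$ only through queries $\varphi\wedge\psi$, where $\psi$ is any formula on the same variables.

### Previous results

The following results concern Stockmeyer's model and its analogues in distribution testing and group testing. We translate them to a domain of size $2^n$.

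- Chakraborty, Chakraborty, Kumar and Meel [CCKM] proved the lower bound $\Omega(\log n/\log\log n)$ for SAT and sampling oracles.
- Chakraborty, Kumar and Meel [CKM] proved $\Omega\big(\log n+\frac{1}{\varepsilon^2\log(1/\varepsilon)}\big)$ for estimating the support size of a general distribution from conditional samples.
- Adar, Fischer and Levi [AFL, proof of Theorem 10.22] obtained $\log n-2\log\log n$ for conditional samples from a uniform distribution on a hidden set. We therefore regard the mere removal of the $\log\log n$ factor from [CCKM] as known.
- For NP calls, Bshouty et al. [B+], building on Falahatgar et al. [F+], gave an upper bound of essentially $\log n+O(\varepsilon^{-2}\log(1/\delta))$. Their lower bounds are $\log n-O(1)$ and, in a range of parameters, $\Omega(\varepsilon^{-1}\log(1/\delta))$.

For counters that read $\varphi$, Gharibian and Kamminga [GK] showed that $o(\log n)$ yes/no NP calls would put a $\mathrm{P^{NP}}$-complete problem in $\mathrm{BPP}^{\mathrm{NP}[o(n)]}$. They asked for a lower bound from a standard hypothesis. Related results for deterministic approximation of optimization problems appear in [CGL, C]. We know of no earlier lower bound for approximate counting with unrestricted queries to a witness-returning oracle.

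### New results

A *solver* is a rule for choosing the SAT oracle's valid answers. In general it may depend on the input, the earlier queries and the counter's coins. It is *coin-blind* if it does not see the coins. It is *memoryless* if, for a given input, it is a fixed function of the current query.

A lower bound is stronger if it requires correctness for fewer solvers. The distinction is irrelevant for deterministic counters, and for counters whose output does not depend on the choice of witnesses.

In Theorems 1 and 2, $\delta,\gamma\in(0,1)$ are constants, and
$$M=\frac{n}{2\log(1+\varepsilon)},\qquad B=(1-\delta)M.$$
Thus $\log B=\log(n/\varepsilon)+O(1)$.

**Theorem 1 (unrestricted counters).** Let $\varepsilon=\varepsilon(n)\ge n^{-O(1)}$ be rational and computable in time $\mathrm{poly}(n)$.

**(a)** For large $n$, there is a polynomial-time counter making $\lceil\log((1+\gamma)B)\rceil$ NP calls.

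**(b)** Suppose that a polynomial-time counter, possibly non-uniform, makes at most $\log((1-\gamma)B)$ calls on $n$-variable CNFs for all large $n$. It may read its input and ask arbitrary queries.

1. If it uses a SAT oracle and is correct for all solvers, then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, so the polynomial hierarchy collapses.
2. If it uses a SAT oracle and is correct for all coin-blind solvers, then UNSAT has nondeterministic circuits of quasi-polynomial size.
3. If it uses any yes/no oracle, then $\mathrm{NP}\subseteq\mathrm{P/poly}$.

**(c)** If $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, then there is a non-uniform polynomial-time counter, correct for all solvers, that makes one SAT call.

For $\gamma<1/3$, the bounds in (a) and (b) differ by at most one call. So either the hierarchy collapses, or every SAT-oracle counter saves at most one call over (a) for infinitely many $n$. Part (b3) gives the standard-hypothesis lower bound requested in [GK], for classical algorithms.

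A *black-box counter* has unlimited time but cannot read $\varphi$. It may evaluate $\varphi$ at points of its choice, and these evaluations do not count as calls. Its queries are arbitrary circuits with $\varphi$-gates, so copies of $\varphi$ may be repeated, negated and nested. Let $W$ bound the total number of evaluations and $\varphi$-gates in a run. Stockmeyer's model uses one $\varphi$-gate per query.

**Theorem 2 (black-box counters).** Let $1/\varepsilon$ and $W$ be $2^{o(n)}$. For all large $n$, a black-box counter needs more than $\log((1-\gamma)B)$ SAT calls. This holds even if it need only be correct for memoryless solvers and for CNFs of size $\mathrm{poly}(n/\varepsilon)$. Conversely, $\lceil\log((1+\gamma)B)\rceil$ NP calls suffice, with $W=\mathrm{poly}(n/\varepsilon)$.

**Theorem 3 (Stockmeyer's model).** There are absolute constants $c,C>0$ with the following property. Let $n\ge1$, $0<\varepsilon\le1$, $0<\delta\le1/3$, and $R=\min\{2^n,\varepsilon^{-2}\ln(1/\delta)\}$. For each of the NP, SAT and sampling oracles, the optimal number $q$ of calls satisfies
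$$\log n+cR-C\ \le\ q\ \le\ \log n+CR.$$

The lower bound is the new part of Theorem 3. It closes the worst-case gap between $\varepsilon^{-1}$ and $\varepsilon^{-2}$ in [B+], and it shows that the two costs add.

The route of [CCKM], through the sampling oracle, cannot prove Theorems 1 and 2, because with general queries one sampling call suffices. To see this, for $0\le j\le n$ take the formula $(u\wedge\varphi(x))\vee(\neg u\wedge x<2^j)$, and query the conjunction of many variable-disjoint copies of each. The answer gives estimates of all the ratios $\#\varphi/(\#\varphi+2^j)$.

## 2. The upper bounds in Theorems 1 and 2

We use the standard hashing test [S, GS]. Assume without loss of generality that $\gamma$ is rational. Put
$$\alpha=1+\gamma\varepsilon/4,\qquad \beta=(1+\varepsilon)^2/\alpha>\alpha.$$

**A one-call test.** For $T\ge1$, there is a randomized NP query which, except with probability $2^{-n}$, answers no if $\#\varphi\le T$ and yes if $\#\varphi\ge\alpha T$.

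To construct it, take the least $t$ with $\alpha^t\ge64$, and take $d$ with $4T^t\le2^d<8T^t$. Let $h:\mathbb F_2^{nt}\to\mathbb F_2^d$ be a random affine map. The number of $t$-tuples of solutions in $h^{-1}(0)$ has mean $\mu=(\#\varphi)^t/2^d$ and variance at most $\mu$. By Markov's and Chebyshev's inequalities, it is positive with probability at most $1/4$ in the first case and at least $7/8$ in the second. The query asks whether it is positive for at least half of $O(n)$ independent maps. It uses $\mathrm{poly}(n/\varepsilon)$ copies of $\varphi$.

**The counter.** For $0\le j\le J=\lfloor n/\log\beta\rfloor$, prepare test $j$ with $T=\beta^j$. Let test $-1$ ask whether $\varphi$ is satisfiable, and let test $-2$ always answer yes.

With probability $1-o(1)$, no prepared test errs. Since $\beta>\alpha$, the yes answers then form an initial segment, ending at some $j^*$. If $j^*=-2$, the count is zero. Otherwise
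$$\beta^{j^*}<\#\varphi<\alpha\beta^{j^*+1}=(1+\varepsilon)^2\beta^{j^*},$$
so $(1+\varepsilon)\beta^{j^*}$ is a correct estimate.

We have $\ln\alpha\le\gamma\varepsilon/4\le(\gamma/4)\cdot2\ln(1+\varepsilon)$. Hence, for large $n$, the number of tests is
$$L=J+3\le\frac{M}{1-\gamma/4}+3\le(1+\gamma/2)M.$$

Let $q=\lceil\log((1+\gamma)B)\rceil$. Choose a uniformly random set of $\min(L,2^q)$ tests, and binary search among them for the last yes. This takes at most $q$ calls. If no test errs, it finds $j^*$ whenever $j^*$ was chosen. The success probability is therefore at least
$$(1-o(1))\min\Big\{1,\frac{(1+\gamma)(1-\delta)}{1+\gamma/2}\Big\}\ge1-\delta.$$
This proves Theorem 1(a) and the upper bound in Theorem 2.

**Proof of Theorem 1(c).** Under the hypothesis, both yes and no answers to NP queries have short certificates that can be checked with polynomial advice. Toss the coins of the counter above. Then ask the SAT oracle for the counter's entire sequence of answers, with a certificate for each. This query is satisfiable, and every witness contains the true sequence. ∎

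## 3. The hard formulas

Assume that $1/\varepsilon=2^{o(n)}$ and that $n$ is large. Set
$$m=\lfloor(1-\gamma/2)M\rfloor,\qquad a_0=0,\qquad a_j=\lfloor(1+\varepsilon)^2a_{j-1}\rfloor+1,\qquad \theta_j=(1+\varepsilon)a_j.$$
Since $a_j>(1+\varepsilon)^2a_{j-1}$, for $j\ge1$
$$\text{every correct estimate of }a_j\text{ lies in }(\theta_{j-1},\theta_j].\tag{1}$$
By induction $a_j\le j(1+\varepsilon)^{2j}$, so $a_m\le m2^{(1-\gamma/2)n}$.

Let $k\le\gamma n/4$ and $b=\lceil\log m\rceil=o(n)$. Read an $n$-bit string as a triple $(i,x,y)$ with $1\le i\le2^b$, $x\in\{0,1\}^k$ and $0\le y<2^{n-k-b}$. Note that $a_m\le2^{n-k-b}$. For CNFs $\varphi_1,\dots,\varphi_m$ on $k$ variables, define
$$\Phi[\varphi_1,\dots,\varphi_m]=(i\le m)\wedge\bigwedge_{j=1}^m\Big(i=j\ \to\ \big(\varphi_j(x)\wedge y<a_j-a_{j-1}\big)\Big).$$

A comparison with a constant is a CNF with at most $n$ clauses and no auxiliary variables. An implication from $i=j$ to a clause is again a clause. So $\Phi$ is a CNF on exactly $n$ variables, of size polynomial in $n$, $m$ and the sizes of the $\varphi_j$. Moreover,
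$$\#\Phi=\sum_{j=1}^m(a_j-a_{j-1})\,\#\varphi_j.\tag{2}$$

## 4. Proof of Theorem 1(b)

We turn the counter into a proof system for unsatisfiability. Ordering oracle answers lexicographically goes back to Krentel [Kr]. The overall plan is related to Kadin's hard/easy argument [Ka]. The combination of hybrids and minimax resembles Drucker's [D].

Fix a large $k$. Put $n=k^2$, $s=1-\delta$ and $q=\lfloor\log((1-\gamma)B)\rfloor$, so that $2^q\le\mathrm{poly}(k)$. Clock and pad the counter so that it runs in polynomial time and makes exactly $q$ calls, whatever answers it receives.

### Step 1: a family of potentials

In cases 1 and 2, a *prover* answers each call with a satisfying assignment or with $\bot$. An invalid assignment is read as $\bot$. The prover may *lie* by answering $\bot$ to a satisfiable query. It sees the input and the queries, and in case 1 it also sees the coins. The admissible solvers are exactly the provers that never lie.

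Let $b_i=1$ if the $i$th answer is an assignment, and $b_i=0$ otherwise. Put $\pi=\sum_{i=1}^q b_i2^{q-i}$. For an input $\Phi$ and $0\le j\le m$, define
$$g_j(\Phi)=\max_{\text{provers}}\ \mathbb E\big[\pi+\mathbf 1[z\le\theta_j]\big].$$
We call the quantity inside the expectation the *score*.

In case 3, instead let $g_j(\Phi)$ be the expectation, over the coins, of the number of answer strings in $\{0,1\}^q$ that lead to an output $z\le\theta_j$.

In all cases $0\le g_j\le2^q$.

**Lemma 4.** If $\#\Phi=a_j$ with $j\ge1$, then $g_j(\Phi)\ge g_{j-1}(\Phi)+s$.

*Proof.* In case 3, apply (1) to the true answer string.

In cases 1 and 2, take a deterministic prover $P$ attaining $g_{j-1}(\Phi)$. Let $P'$ follow $P$ until $P$ would first lie, and answer truthfully from that call onward. Whether an answer is a lie depends only on the query, so $P'$ needs no extra information. Thus $P'$ is an admissible solver.

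Fix coins on which $P$ first lies at call $i$. Replacing $P$ by $P'$ increases $\pi$ by at least $2^{q-i}-(2^{q-i}-1)=1$, and decreases the indicator by at most $1$. On all other coins nothing changes. So $P'$ also attains $g_{j-1}(\Phi)$.

Using $P'$ in the definition of $g_j$ gives
$$g_j(\Phi)\ge g_{j-1}(\Phi)+\Pr_{P'}[\theta_{j-1}<z\le\theta_j].$$
The last probability is at least $s$, by (1) and the correctness of the counter. ∎

### Step 2: separating zero solutions from one

There are $2^{O(k^3)}$ 3-CNFs on $k$ variables, viewed as sets of clauses. Let $X$ be the set of unsatisfiable ones, and $Y$ the set of those with exactly one solution.

A *context* $c$ consists of an index $j\in\{1,\dots,m\}$ and formulas $\varphi_i\in X\cup Y$ for all $i\ne j$. Put
$$f_c(\varphi)=g_{j-1}\big(\Phi[\varphi_1,\dots,\varphi_{j-1},\varphi,\varphi_{j+1},\dots,\varphi_m]\big).$$

**Lemma 5.** Let $\eta=s\gamma/4$. There is a distribution on contexts such that $F=\mathbb E_c f_c$ satisfies
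$$\min_X F\ \ge\ \max_Y F+\eta.$$

*Proof.* Take any distributions $D_X$ on $X$ and $D_Y$ on $Y$. Let $H_\ell$ be the distribution of $\Phi[\varphi_1,\dots,\varphi_m]$ when the first $\ell$ formulas are drawn from $D_Y$ and the rest from $D_X$, independently. By (2), every formula drawn from $H_\ell$ has exactly $a_\ell$ solutions.

Write $G(j,\ell)=\mathbb E_{H_\ell}\,g_j$. Lemma 4 gives $G(j-1,j)\le G(j,j)-s$. Telescoping,
$$\sum_{j=1}^m\big(G(j-1,j-1)-G(j-1,j)\big)\ \ge\ G(0,0)-G(m,m)+sm\ \ge\ sm-2^q\ \ge\ \eta m.$$
The last step uses $2^q\le(1-\gamma)sM$ and $(1-3\gamma/4)M\le m\le M$.

Some summand is therefore at least $\eta$. The distributions $H_{j-1}$ and $H_j$ differ only in coordinate $j$. By averaging over the other coordinates, some context $c$ satisfies
$$\mathbb E_{D_X}f_c-\mathbb E_{D_Y}f_c\ge\eta.$$

Now consider the finite zero-sum game in which the minimizer chooses $(\varphi,\varphi')\in X\times Y$, the maximizer chooses $c$, and the payoff is $f_c(\varphi)-f_c(\varphi')$. The expected payoff against a mixed strategy of the minimizer depends only on its two marginals. So the value is at least $\eta$, and the minimax theorem gives the required distribution. ∎

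### Step 3: a circuit that accepts $X$ and rejects $Y$

*Case 1.* The prover sees the coins $r$. Hence $f_c(\varphi)=\mathbb E_r\,v(c,r,\varphi)$, where $v\in[0,2^q]$ is the maximum score over answer sequences. The score of a given sequence is computable in polynomial time.

By Hoeffding's inequality and a union bound, there is a list of $O(4^qk^3/\eta^2)=\mathrm{poly}(k)$ pairs $(c,r)$ over which the average of $v(c,r,\varphi)$ is within $\eta/4$ of $F(\varphi)$ for every $\varphi\in X\cup Y$. Hard-wire this list and a threshold separating the averages on $X$ from those on $Y$.

The circuit guesses an answer sequence for each pair, and accepts if the average score exceeds the threshold. It is a polynomial-size nondeterministic circuit that accepts $X$ and rejects $Y$.

*Case 3.* Use the same construction, with $v$ the number of answer strings leading to an output at most $\theta_{j-1}$. This number can be computed by enumerating all $2^q$ strings, so the circuit is deterministic.

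*Case 2.* As above, fix polynomially many contexts whose average approximates $F$ within $\eta/4$. A verifier picks one at random and announces it. It runs the counter with private coins, lets the prover answer the calls, and accepts with probability $\text{score}/2^q$. The optimal acceptance probabilities on $X$ exceed those on $Y$ by at least $\eta2^{-q-1}\ge1/\mathrm{poly}(k)$.

Repeat this protocol polynomially many times in parallel, and threshold the number of acceptances. As usual, the prover gains nothing by coordinating the copies. Their coins remain independent given the messages, so by backward induction it is optimal to play each copy optimally.

We obtain a bounded-error interactive proof for $X$ versus $Y$, with polynomial advice and $O(\log k)$ messages. We now use two standard transformations, which apply to promise problems (see [GVW, Section 2]).

- Private coins can be made public with polynomial overhead and $O(1)$ extra messages [GS].
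- A $t$-message public-coin proof of complexity $T$ can be replaced by a two-message one of complexity $(tT)^{O(t)}$ [BM].

Amplify the resulting two-message proof and fix the verifier's coins by a union bound. This gives a nondeterministic circuit of size $k^{O(\log k)}$ that accepts $X$ and rejects $Y$.

### Step 4: removing the promise

Valiant and Vazirani [VV] give a randomized polynomial-time map on formulas of length $L$ that preserves unsatisfiability, and makes a satisfiable formula uniquely satisfiable with probability $\Omega(1/L)$. Use the parsimonious Tseitin encoding and pad with variables forced to be false. The output is then a 3-CNF on $k=\mathrm{poly}(L)$ variables.

By a union bound, there are $O(L^2)$ seeds such that every satisfiable formula of length $L$ is mapped into $Y$ by at least one of them. An unsatisfiable formula is mapped into $X$ by all of them. So the conjunction of the circuits from Step 3 over these seeds recognizes UNSAT. This proves all three conclusions. ∎

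## 5. The lower bound in Theorem 2

Take $k=\lfloor\gamma n/4\rfloor$, and choose independent uniform $w_1,\dots,w_m\in\{0,1\}^k$. For $1\le\ell\le m$, let
$$\Phi_\ell=\Phi[x=w_1,\dots,x=w_\ell,\text{false},\dots,\text{false}].$$
Its solution set $S_\ell$ has size $a_\ell$, and consists of the points $(i,x,y)\in S_m$ with $i\le\ell$.

**The solver.** Evaluate a query circuit on an assignment $u$. The *height* of $u$ is the largest $i$ such that some $\varphi$-gate receives a point $(i,x,y)$ and returns true. It is $0$ if no such gate exists. The solver returns the satisfying assignment of least height, breaking ties lexicographically. This solver is memoryless. Write $O_\ell(C)$ for its answer to the query $C$ when $\varphi=\Phi_\ell$.

**Clean runs.** A run *touches* a point if the counter evaluates $\varphi$ there, or if the point enters a $\varphi$-gate when a query is evaluated on the returned assignment. A run on $\Phi_\ell$ is *clean* if it touches no point of $S_m\setminus S_\ell$.

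The run on $\Phi_\ell$ depends only on the coins and on $w_1,\dots,w_\ell$. A point $(i,x,y)$ can lie in $S_m\setminus S_\ell$ only if $i>\ell$ and $x=w_i$. Hence
$$\Pr[\text{the run on }\Phi_\ell\text{ is not clean}]\le W2^{-k}.\tag{3}$$

**Claim.** If a clean run on $\Phi_\ell$ receives an assignment $u=O_\ell(C)$, then $u=O_m(C)$.

*Proof.* By cleanness, $C$ has the same computation on $u$ under $\Phi_\ell$ and under $\Phi_m$. So $u$ is satisfying under $\Phi_m$, with the same height, which is at most $\ell$.

Therefore $u'=O_m(C)$ exists and has height at most $\ell$. Its computation under $\Phi_m$ thus meets no point of $S_m\setminus S_\ell$, and is unchanged under $\Phi_\ell$.

Both assignments are now satisfying under both formulas, with unchanged heights. Each is minimal for one of the formulas, so $u=u'$. ∎

Fix the coins and all the $w_j$. In a clean run on any $\Phi_\ell$, direct evaluations agree with $\Phi_m$, and each query $C$ is answered by $\bot$ or by $O_m(C)$. A clean run is therefore determined by the positions of its $\bot$ answers.

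So the clean runs, over all $\ell$, produce at most $2^q$ different outputs. By (1), each output is correct for at most one $\ell$. At most $2^q$ values of $\ell$ thus have a clean and correct run. Taking expectations and using (3), for large $n$,
$$2^q\ge m\,(1-\delta-W2^{-k})>(1-\gamma)B.\qquad∎$$

## 6. Proof of Theorem 3

Put $N=2^n$ and $R_0=\varepsilon^{-2}\ln(1/\delta)$. Identify $\varphi$ with its solution set $S$, and a query with a set $A\subseteq\{0,1\}^n$.

A counter that is correct for all memoryless solvers also works with the sampling oracle, if it caches repeated queries. So it suffices to prove the lower bound for the sampling oracle and the upper bound for the NP oracle.

### 6.1 Real and ideal experiments

Splitting queries into large and small ones follows [ACK, CCKM, AFL]. To lose only an additive constant, we compare likelihoods pointwise, in the spirit of Patarin's H-coefficient method.

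Consider a counter making exactly $q=t+r$ calls $A_1,\dots,A_q$. We may assume that no query contains a point of an earlier query answered by $\bot$.

Implement each of the last $r$ calls by scanning the query set in a uniformly random order until a solution is found. A *transcript* $\tau$ records the coins, these orders, the first $t$ answers and all scanned membership bits. In likelihood formulas we omit the common factor contributed by the coins and orders.

Fix $0<p\le1/32$ and put $p'=(1+\varepsilon)^4p$. Then $p'\le16p\le1/2$ and $p'-p\le15\varepsilon p$. For $u\in\{p,p'\}$, let $P_u$ be the distribution of the transcript when $S$ contains each point independently with probability $u$.

The *ideal* distribution $Q_u$ is defined as follows. For $i\le t$, let $K_{i-1}$ be the set of points returned before call $i$, and put
$$k_i=|A_i\cap K_{i-1}|,\qquad U_i=A_i\setminus K_{i-1},\qquad \rho_i=\frac{p|U_i|}{\max(1,k_i)}.$$

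- If $\rho_i\ge1$, the call is *large*. It returns a uniform point of $U_i$.
- Otherwise the call is *small*. It returns a uniform point of $A_i\cap K_{i-1}$, or $\bot$ if $k_i=0$.

This first phase is the same for $u=p$ and $u=p'$. Let $Z_t$ be the union of its queries answered by $\bot$.

In the last $r$ calls, points of $K_t$ are solutions and points of $Z_t$ are not. Any other point, when first scanned, becomes a solution independently with probability $u$. We call these first scans *fresh*.

Finally, with expectations in the ideal experiment and $1/0=\infty$, define
$$\Delta(p)=\sum_{i=1}^t(q-i+33)\,\mathbb E\min(\rho_i,1/\rho_i).$$

**Lemma 6.** There is a function $\xi\ge0$ with $\mathbb E_{Q_p}\xi\le\Delta(p)$ such that $P_u(\tau)\ge e^{-\xi(\tau)}Q_u(\tau)$ for both $u\in\{p,p'\}$.

*Proof.* Fix an ideal transcript whose fresh scans found $a$ solutions and $b$ non-solutions. Let $K$ and $Z$ be the sets of all its known solutions and non-solutions. They are disjoint, with $|K|=|K_t|+a$ and $|Z|=|Z_t|+b$. With products over $i\le t$,
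$$Q_u(\tau)=u^a(1-u)^b\prod_{\text{large}}\frac1{|U_i|}\prod_{\text{small},\,k_i>0}\frac1{k_i},$$
$$P_u(\tau)=u^{|K|}(1-u)^{|Z|}\;\mathbb E\Big[\prod_{\text{answer}\ne\bot}\frac1{|S\cap A_i|}\ \Big|\ K\subseteq S,\ S\cap Z=\emptyset\Big].$$

Put $h_i=|K\cap U_i|$. The conditional mean of $|S\cap A_i|$ is at most $k_i+h_i+u|U_i|$. The function $\prod_i y_i^{-1}$ is convex and decreasing on the positive orthant, and $|K_t|$ is the number of large calls. So Jensen's inequality gives
$$\frac{P_u(\tau)}{Q_u(\tau)}\ge\prod_{\text{large}}\frac{u|U_i|}{k_i+h_i+u|U_i|}\ \prod_{\text{small},\,k_i>0}\frac{k_i}{k_i+h_i+u|U_i|}\ \prod_{\text{small},\,k_i=0}(1-u)^{|U_i|}.$$

Use $1/(1+y)\ge e^{-y}$, $1-u\ge e^{-2u}$ and $p\le u\le16p$. The $i$th factor is then at least $e^{-\xi_i}$, where in the three cases respectively
$$\xi_i=\frac{1+h_i}{\rho_i},\qquad \xi_i=\frac{h_i}{k_i}+16\rho_i,\qquad \xi_i=32\rho_i.$$
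Let $\xi=\sum_i\xi_i$.

For a large call, use $h_i\le q-i+1$. For a small call, condition on the first $i$ calls under $Q_p$. A later large call $j$ has $|U_j|\ge1/p$, so it returns a point of $U_i$ with probability at most $p|U_i|$. The fresh scans together find at most $p|U_i|$ solutions in $U_i$ in expectation. Thus the conditional mean of $h_i$ is at most $(t-i+1)p|U_i|$.

It follows that $\mathbb E\xi_i\le(q-i+33)\,\mathbb E\min(\rho_i,1/\rho_i)$. ∎

**Lemma 7.** If $n\ge20$ and $2^t\le n/(160(r+34))$, then $\Delta(2^{-\ell})\le0.1$ for some integer $\ell\in[5,n/2]$.

*Proof.* Implement each uniform choice in the ideal first phase by taking the first eligible point in an independent random ordering of $\{0,1\}^n$. Fix these orderings and the coins. The phase then depends on $p$ only through its sequence of large/small decisions.

So, as $p$ varies, $\kappa=|U_i|/\max(1,k_i)$ takes at most $2^{i-1}$ values. For each $\kappa\ge0$,
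$$\sum_{\ell\in\mathbb Z}\min(\kappa2^{-\ell},2^\ell/\kappa)\le4.$$
Therefore
$$\sum_\ell\Delta(2^{-\ell})\le4\sum_{i=1}^t(r+t-i+33)2^{i-1}\le4\cdot2^t(r+34)\le n/40.$$
There are at least $n/4$ integers in $[5,n/2]$. ∎

**Lemma 8.** If the counter is correct, $\Delta(p)\le0.1$ and $pN\ge12R_0$, then $r\ge10^{-4}R_0$.

*Proof.* Let $L=\ln(Q_p/Q_{p'})$ and $D=\mathbb E_{Q_p}L$. Only fresh scans contribute to $L$. They find at most $r$ solutions, so their expected number under $Q_p$ is at most $r/p$. Hence
$$D\le\frac rp\,\mathrm{KL}\big(\mathrm{Ber}(p)\,\|\,\mathrm{Ber}(p')\big)\le\frac rp\cdot\frac{(p'-p)^2}{p'(1-p')}\le450\varepsilon^2r.$$

Since $\ln y\le y-1$, the negative part of $L$ has expectation at most $d_{\rm TV}(Q_p,Q_{p'})$. By Pinsker's inequality and AM–GM,
$$\mathbb E_{Q_p}L_+\le D+\sqrt{D/2}\le0.1+2.25D.$$
Lemma 6 and Jensen's inequality now give
$$\sum_\tau\min\big(P_p(\tau),P_{p'}(\tau)\big)\ge\mathbb E_{Q_p}e^{-\xi-L_+}\ge e^{-0.2-2.25D}\ge0.8\,e^{-1100\varepsilon^2r}.\tag{4}$$

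On the other hand, consider the test that declares $p'$ exactly when $z\ge(1+\varepsilon)^2pN$. If the counter succeeds, this test can err only when $|S|\ge(1+\varepsilon)pN$ under $p$, or $|S|<p'N/(1+\varepsilon)$ under $p'$. By Chernoff bounds, each of these events has probability at most $e^{-\varepsilon^2pN/3}\le\delta^4$.

The two error probabilities therefore sum to at most $2\delta+2\delta^4\le2.1\delta$. This sum is at least the left side of (4). Since $\delta\le1/3$,
$$1100\varepsilon^2r\ge\ln(1/\delta)-\ln2.625\ge0.12\ln(1/\delta).\qquad∎$$

### 6.2 The lower bound

By enlarging $C$, we may assume that $n$ is large.

First take $t=0$ and $p=1/32$, so that $\Delta(p)=0$. If $R_0\le N/384$, Lemma 8 gives $q\ge10^{-4}R_0$. Otherwise increase $\varepsilon$ and $\delta$ until $R_0=N/384$, which only makes the problem easier, and apply the lemma then. In both cases $q\ge c_1R$, where $c_1=10^{-4}/384$.

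If $R\ge(2/c_1)\log n$, this already gives $q\ge\log n+c_1R/2$.

Otherwise $R=R_0=O(\log n)$. Let $r$ be the largest integer strictly below $10^{-4}R$, and let
$$t=\Big\lfloor\log\frac n{160(r+34)}\Big\rfloor\ge0.$$
Suppose that a counter makes at most $t+r$ calls, and pad it to exactly that many. Lemma 7 gives $p$ with $\Delta(p)\le0.1$ and $pN\ge2^{n/2}\ge12R_0$. This contradicts Lemma 8. Hence
$$q>t+r\ge\log n+r/2-O(1)\ge\log n+cR-C.\qquad∎$$

### 6.3 The upper bound

For completeness we give a short version of the staged algorithm of [F+, B+]. If $R=N$, query all singletons. Otherwise use one call to check that $S\ne\emptyset$, and write $\lambda=\log|S|$.

A *level-$\ell$ test* queries a set containing each point independently with probability $\min(1,2^{-\ell})$. If $\ell\ge\lambda+d$, it answers yes with probability at most $2^{-d}$. If $\ell\le\lambda-d$, it answers no with probability at most $e^{-2^d}\le2^{-d}$. Call such answers wrong.

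1. Binary search the levels $0,\dots,n$ with $\lceil\log(n+1)\rceil$ tests. Put $d=\log(12/\delta)$. Each level is tested at most once. So, except with probability $4\cdot2^{-d}=\delta/3$, no level at distance at least $d$ from $\lambda$ answers wrongly. The search then ends within $d+1$ of $\lambda$.

2. From there, walk for $T=O(\ln(1/\delta))$ steps, with $T>6(d+1)$, moving up on yes and down on no. From distance at least $3$, a step moves away from $\lambda$ with probability at most $1/8$. Except with probability $\delta/3$, there are at most $T/6$ such steps. Pairing opposite crossings of each edge shows that there are then at most $T/6+d+1$ inward steps from distance at least $4$. So fewer than $T/2$ steps start at distance at least $4$, and the median starting position $\ell$ satisfies $|\ell-\lambda|<4$.

3. At level $\ell+5$, the probability of no is $y=(1-2^{-\ell-5})^{|S|}$, which lies in $[1/2,e^{-1/512}]$. With $O(R_0)$ tests, estimate $y$ within a small constant times $\varepsilon$, except with probability $\delta/3$. Substitute the estimate in $|S|=\ln y/\ln(1-2^{-\ell-5})$.

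The total is $\log n+O(R)$ NP calls. This completes the proof of Theorem 3. ∎

### 6.4 Succinct hard instances

The hard instances of [CCKM] have small circuits. Ours can be made succinct too.

**Proposition 9.** If $1/\varepsilon,1/\delta\le\mathrm{poly}(n)$, then for large $n$ the lower bound of Theorem 3 holds even when $S$ is promised to have a circuit of polynomial size.

*Proof.* We may assume that $q\le\mathrm{poly}(n)$. Round $\varepsilon$ up to a power of two. The densities $u\in\{p,p'\}$ used in Section 6.2 are then multiples of $2^{-n}$. Put
$$\zeta=\delta/40,\qquad \Lambda=8(q+\ln(2/\zeta)),\qquad j=\lceil10(\Lambda+1)\rceil.$$
Let $S'=\{x:h(x)<uN\}$, where $h$ is a random polynomial of degree less than $q+j$ over $\mathbb F_{2^n}$, with values read as integers. This set has a polynomial-size circuit, and its membership bits are $(q+j)$-wise independent.

Answer all calls by scanning, and fix the coins and orders. A transcript fixes $a\le q$ bits to $1$ and $b$ bits to $0$. Under full independence, a Chernoff bound shows that $b>\lceil\Lambda/u\rceil$ has probability at most $e^{-\Lambda/8}\le\zeta/2$.

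Every other transcript has $ub\le\Lambda+1$, so its probability under full independence is at least $u^ae^{-2(\Lambda+1)}$. By the Bonferroni inequalities, its probability under $S'$ differs from this by at most
$$u^a\binom bj u^j\le u^a(e/10)^j\le u^ae^{-13(\Lambda+1)}.$$
This is a relative error below $\zeta/2$. So the two output distributions are within total variation distance $\zeta$.

Correctness of the counter was used only to bound the total error of the test in Lemma 8. On $S'$, Chebyshev's inequality bounds this error by $2\delta+O(1/(\varepsilon^2pN))=2\delta+o(\delta)$. On fully random sets it is therefore at most $2\delta+2\zeta+o(\delta)\le2.1\delta$, as before. ∎

## 7. What remains open

Theorem 1 does not cover randomized counters that read $\varphi$ and are correct only for memoryless solvers. Theorems 2 and 3 do hold under that weakest requirement. We also do not know whether the conclusion of Theorem 1(b2) can be improved to polynomial size.
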